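# A local proof of Yun's theorem on the top cohomology of affine Springer fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yun proved that the top cohomology of an affine Springer fiber contains, as a Weyl group representation, the tautological part of the total cohomology of the Springer fiber of each of its reduction types. His proof constructs a perverse filtration by means of the Hitchin fibration. We give a short local proof of this theorem, including its graded form, under the same hypotheses. It uses the action of the translation lattice, a dimension count in the Iwahori Lie algebra, and a parity argument on the ordinary nilpotent cone.

## 1. Introduction

### 1.1. The theorem

Let $G$ be a simply connected almost simple group of rank $r$ over an algebraically closed field $k$. The characteristic of $k$ is $0$ or greater than twice the Coxeter number. Fix $T\subset B\subset G$, with Weyl group $W$ and flag variety $\mathcal B$. Let $\mathfrak g=\operatorname{Lie}G$, and let $\mathfrak n$ be the nilradical of $\operatorname{Lie}B$.

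Put $\mathfrak o=k[[t]]$, $F=k((t))$ and $W_{\rm aff}=X_*(T)\rtimes W$. Let $\mathbf I$ be the standard Iwahori subgroup, and let $\pi:\mathrm{Fl}\to\mathrm{Gr}$ be the projection from the affine flag variety to the affine Grassmannian. We write $gx$ for $\mathrm{Ad}(g)x$. Cohomology has coefficients in $\overline{\mathbb Q}_\ell$, and we ignore Tate twists.

The topologically nilpotent elements of $\operatorname{Lie}\mathbf I$ form the lattice $\mathfrak u=\mathfrak n+t\mathfrak g[[t]]$. For a topologically nilpotent $x\in\mathfrak g(F)$ and a nilpotent orbit $\mathcal O\subset\mathfrak g$, put
$$
\mathrm{Fl}_x=\{g\mathbf I: g^{-1}x\in\mathfrak u\},\qquad
\mathrm{Fl}_{x,\mathcal O}=\{g\mathbf I\in \mathrm{Fl}_x: g^{-1}x\bmod t\in\mathcal O\}.
$$
The orbit $\mathcal O$ is a *reduction type* of $x$ if $\mathrm{Fl}_{x,\mathcal O}\neq\varnothing$. Equivalently, a conjugate of $x$ lies in $\mathcal O+t\mathfrak g[[t]]$. For $e\in\mathcal O$, the fiber of $\mathrm{Fl}_x\to\mathrm{Gr}$ through a point of $\mathrm{Fl}_{x,\mathcal O}$ is a $G(F)$-translate of the Springer fiber $\mathcal B_e\subset\mathcal B\subset\mathrm{Fl}$.

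Let $V=H^2(\mathcal B)$ and $R=\operatorname{Sym}V=\bigoplus_j R^j$, with $V$ in degree $1$. We have $H^2(\mathrm{Fl})=V\oplus\overline{\mathbb Q}_\ell\,\eta$. Here $\eta$ spans $H^2(\mathrm{Gr})$, and $V$ is spanned by the Chern classes of the equivariant line bundles attached to characters of $T$. Put
$$
J_{\mathcal O}=\ker\big(R\to H^*(\mathcal B_e)\big),\qquad
{}'H_{\mathcal O}=R/J_{\mathcal O}=\operatorname{Im}\big(H^*(\mathcal B)\to H^*(\mathcal B_e)\big).
$$

Fix a regular semisimple, topologically nilpotent $\gamma\in\mathfrak g(F)$, and let $d=\dim\mathrm{Fl}_\gamma$. Let $E_\gamma\subset H^{2d}(\mathrm{Fl}_\gamma)$ be the invariants of the centralizer of $\gamma$. Let ${}'E_\gamma\subset E_\gamma$ be the image of $\operatorname{Sym}^dH^2(\mathrm{Fl})$. It has a decreasing filtration $Q^\bullet$, where $Q^j$ is the image of $\bigoplus_{j\le i\le d}R^i\eta^{d-i}$.

**Theorem** (Yun [Y26, Theorems 1.3 and 4.8]). *Let $\mathcal O$ be a reduction type of $\gamma$. Then ${}'H_{\mathcal O}$ is a subquotient of the $W$-module $E_\gamma$. More precisely, for every $j$ there is a canonical surjection of $W$-modules*
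$$
\mathrm{Gr}^j_Q\,{}'E_\gamma\twoheadrightarrow{}'H^{2j}_{\mathcal O},\qquad
\theta\eta^{d-j}\mapsto\theta|_{\mathcal B_e}\quad(\theta\in R^j).
$$

### 1.2. Previous work

The theorem was motivated by observations of Lusztig on generic lifts of nilpotent elements; see [Y26, §1.2]. The dimension of $E_\gamma$ had been computed by Tsai [Ts] when $t^{-1}\gamma$ is integral, and by Kivinen and Tsai [KT] in type $A$. Lusztig has since applied the theorem to two-dimensional affine Springer fibers [L26].

To my knowledge, Yun's proof is the only one so far. It globalizes $\gamma$ to a curve and transports the perverse filtration of a parabolic Hitchin fibration to the pure part of the cohomology of $\mathrm{Fl}_\gamma$. It uses the product formula, Ngô's support and freeness theorems, global Springer theory, Faltings' ampleness theorem, the relative hard Lefschetz theorem, and weights.

### 1.3. What is new

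We give a proof that uses none of this global machinery and no result proved in [Y26]. We do not reconstruct the perverse filtration, since the theorem turns out not to need it. There are three steps.

1. The translation lattice makes ${}'E_\gamma$ a quotient $R/J_\gamma$ by a $W$-stable ideal.
2. A dimension count gives a component of $\mathrm{Fl}_\gamma$ lying generically over $\mathcal O$. Hence $J_\gamma$ does not contain the Springer representation of $\mathcal O$.
3. A parity argument shows that such an ideal lies in $J_{\mathcal O}$.

This produces a surjection ${}'E_\gamma\to{}'H_{\mathcal O}$ before passing to the associated graded. The dimension statement in step 2 is [Y26, Corollary 1.4(1)], where it is deduced from the theorem. We prove it directly and reverse the implication.

Several ideas are borrowed. Step 3 is a form of Kato's top-term generation theorem [Ka], which we prove by the parity method of [JMW]. Lemma 1 is a version of the local constancy of affine Springer fibers [N, §3.5]. Lemmas 2 and 3 are simple forms of the flatness and semismallness results of [BKV]. We prove them by the line argument of Spaltenstein and Kazhdan–Lusztig [Sp, KL] and by Steinberg's dimension count. Related dimension counts appear in [Y21] and [FKV]. All these statements are proved below from the facts listed in §2.

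## 2. Standard facts

**(F1) Equidimensionality** [KL, §4, Proposition 1]. If $x$ is regular semisimple and topologically nilpotent, all irreducible components of $\mathrm{Fl}_x$ have the same finite dimension.

**(F2) Lusztig's action** [L96]. The group $W_{\rm aff}$ acts on $H^*(\mathrm{Fl}_\gamma)$. The map $\operatorname{Sym}H^2(\mathrm{Fl})\to H^*(\mathrm{Fl}_\gamma)$ is equivariant for the action induced by the usual action on affine weights. Thus $W$ acts naturally on $V$ and fixes $\eta$, while $\lambda\in X_*(T)$ fixes $V$ and sends
$$\eta\mapsto\eta+\iota(\lambda).$$
Here $\iota:X_*(T)\to V$ comes from a nondegenerate $W$-invariant form, so its image spans $V$.

(Equivariance follows from the construction. A simple reflection $s$, with minimal parahoric $\mathbf P_s$, acts linearly over $H^*(G(F)/\mathbf P_s)$, fixes $1$, and negates the class of the root $\alpha_s$.)

**(F3) Invariant theory** (see [N, §§1.1–1.2]). Write $k[\mathfrak g]^G=k[f_1,\dots,f_r]$ with $f_i$ homogeneous, and put $\chi=(f_1,\dots,f_r)$. The map $\chi$ has a Kostant section $\kappa$ with $\kappa(0)\in\mathfrak n$.

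The Killing form is nondegenerate and defines $G$-equivariant polynomial maps $\nabla f_i:\mathfrak g\to\mathfrak g$. Restricting to $\operatorname{Lie}T$ shows that the invariant polynomial $\Delta=\det\langle\nabla f_i,\nabla f_j\rangle$ is a nonzero multiple of the discriminant. So $x$ is regular semisimple if and only if $\Delta(x)\ne0$.

Regular semisimple elements of $\mathfrak g(F)$ with the same value of $\chi$ are $G(F)$-conjugate, because tori over $F$ have trivial Galois $H^1$.

**(F4) Classical Springer theory.** Let $e\in\mathcal O$ and $b=\dim\mathcal B_e$. Let $\mu:\widetilde{\mathcal N}\to\mathcal N$ be the Springer resolution. Let $\mathcal S=R\mu_*\overline{\mathbb Q}_\ell\in D^b_G(\mathcal N)$ be the Springer sheaf, with its $W$-action.

* (a) $\mathcal O\cap\mathfrak n$ has pure codimension $b$ in $\mathfrak n$ [Sp].
* (b) ${}'H^{2b}_{\mathcal O}$ is an irreducible $W$-module, and the corresponding isotypic summand of $\mathcal S$ is supported on $\overline{\mathcal O}$ [BM].
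* (c) $\operatorname{Ext}_G^*(\mathcal S,\mathcal S)$ is the algebra $\mathcal A=R\rtimes W$. It acts in the natural way on $\operatorname{Ext}^*_G(\overline{\mathbb Q}_\ell,\mathcal S)=H^*_G(\widetilde{\mathcal N})=R$ [L95], [Ri].
* (d) Springer fibers have no odd cohomology [DLP], [L86, §24].

## 3. Proof of the theorem

Fix a $W$-stable complement $E_{\mathcal O}$ to $J_{\mathcal O}\cap R^b$ in $R^b$. It is irreducible by (F4b). The following two propositions are proved in §4 and §5.

**Proposition A.** *If $\mathcal O$ is a reduction type of $\gamma$, then $\dim\mathrm{Fl}_{\gamma,\mathcal O}=d$.*

**Proposition B.** *Let $J\subset R$ be a $W$-stable ideal, not necessarily graded, that contains $R^j$ for all large $j$. If $E_{\mathcal O}\not\subset J$, then $J\subset J_{\mathcal O}$.*

Define $\Phi:R\to{}'E_\gamma$ by letting $\Phi(\theta)$ be the degree $2d$ component of $\theta\exp(\eta)\in H^*(\mathrm{Fl}_\gamma)$. Thus $\Phi(R^{>d})=0$, and
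$$
\Phi(\theta)=\frac{\theta\,\eta^{d-j}}{(d-j)!}\qquad(\theta\in R^j,\ j\le d).
$$
The map $\Phi$ is surjective and $W$-equivariant, and $\Phi(R^{\ge j})=Q^j$. Put $J_\gamma=\ker\Phi$.

**Step 1: $J_\gamma$ is an ideal.** By (F2),
$$
\lambda\cdot\Phi(\theta)=\Phi\big(\theta\exp\iota(\lambda)\big)\qquad(\lambda\in X_*(T)).\tag{1}
$$
So $J_\gamma/R^{>d}$ is stable under multiplication by $\exp\iota(\lambda)$. In the algebra $R/R^{>d}$, the element $\iota(\lambda)=\log\exp\iota(\lambda)$ is a polynomial in $\exp\iota(\lambda)$. Since the $\iota(\lambda)$ span $V$, the subspace $J_\gamma$ is an ideal.

**Step 2: $E_{\mathcal O}\not\subset J_\gamma$.** By Proposition A, some component $C$ of $\mathrm{Fl}_\gamma$ has its generic point in $\mathrm{Fl}_{\gamma,\mathcal O}$. Over a dense open subset $\Omega$ of $\pi(C)$, the fibers of $\mathrm{Fl}_\gamma\to\mathrm{Gr}$ are translates of $\mathcal B_e$. The preimage of $\Omega$ in $\mathrm{Fl}_\gamma$ has dimension $d$, so $\dim\pi(C)=d-b$.

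Embed $\pi(C)$ in projective space by a line bundle from $\mathrm{Gr}$. The hyperplane class is a nonzero multiple of $\eta$. Any $d-b$ general hyperplanes meet $\pi(C)$ in a finite nonempty subset of $\Omega$. Their preimages therefore cut $C$ properly, in a nonzero effective $b$-cycle whose components are translates of components $C_i$ of $\mathcal B_e$.

Classes in $R$ are invariant under translation. Hence there are a constant $c\neq0$ and integers $m_i>0$ such that
$$
\int_C\Phi(\theta)=c\sum_i m_i\int_{C_i}\theta\qquad(\theta\in R^b).
$$
The right side vanishes on $J_{\mathcal O}\cap R^b$. It is nonzero on the $b$-th power of an ample class of $\mathcal B$. So it is nonzero on $E_{\mathcal O}$, and $\Phi(E_{\mathcal O})\neq0$.

**Step 3: conclusion.** Proposition B gives $J_\gamma\subset J_{\mathcal O}$. We obtain a surjection of $W$-modules
$$
{}'E_\gamma=R/J_\gamma\twoheadrightarrow R/J_{\mathcal O}={}'H_{\mathcal O}.\tag{2}
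$$
It maps $Q^j$ onto ${}'H_{\mathcal O}^{\ge2j}$, so it induces a surjection $\mathrm{Gr}_Q^j\,{}'E_\gamma\to{}'H^{2j}_{\mathcal O}$. For $j>d$ both sides vanish. For $j\le d$, dividing by $(d-j)!$ gives the map in the theorem. ∎

## 4. Proof of Proposition A

The idea is to count dimensions in the fibers of $\chi$ on $\mathfrak u$, modulo a large power of $t$. Extending $k$ does not change dimensions, so we may assume that $k$ is uncountable. We set $\dim\varnothing=-\infty$.

**Lemma 1.** *Let $x,y\in\mathfrak u$. Suppose that $n=\operatorname{val}\Delta(x)$ is finite and that $\chi(y)\equiv\chi(x)\bmod t^{2n+1}$. Then $\operatorname{val}\Delta(y)=n$, and $\dim\mathrm{Fl}_{x,\mathcal O'}=\dim\mathrm{Fl}_{y,\mathcal O'}$ for every nilpotent orbit $\mathcal O'$.*

*Proof.* The first claim holds because $\Delta$ is a polynomial in the $f_i$.

Hensel's lemma says that if a polynomial map $P:\mathfrak o^r\to\mathfrak o^r$, with coefficients in $\mathfrak o$, has Jacobian determinant of valuation $n$ at $0$, then $P(t\mathfrak o^r)\supset P(0)+t^{2n+1}\mathfrak o^r$. Apply it to
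$$P(c)=\chi\Big(x+\sum_i c_i\nabla f_i(x)\Big),$$
whose Jacobian determinant at $0$ is $\Delta(x)$. We obtain $c_i\in t\mathfrak o$ such that $x'=x+\sum c_i\nabla f_i(x)$ satisfies $\chi(x')=\chi(y)$. By (F3), $x'$ is conjugate to $y$.

If $g^{-1}x\in\mathfrak u$, then
$$
g^{-1}x'=g^{-1}x+\sum_i c_i\nabla f_i(g^{-1}x)\equiv g^{-1}x \pmod{t\mathfrak g[[t]]}.
$$
Hence $\mathrm{Fl}_{x,\mathcal O'}\subset\mathrm{Fl}_{x',\mathcal O'}\cong\mathrm{Fl}_{y,\mathcal O'}$. Exchanging $x$ and $y$ gives the opposite inequality of dimensions. ∎

A *cylinder* in $\mathfrak u$ is the preimage of a constructible subset of $\mathfrak u/L$, for some $\mathfrak o$-lattice $L\subset\mathfrak u$. Closures, interiors, irreducible components and codimensions of cylinders are computed in the finite-dimensional space $\mathfrak u/L$. They do not change when $L$ shrinks. All codimensions below are taken in $\mathfrak u$.

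After conjugating, assume that $\gamma\in\mathfrak u$ and $\gamma\bmod t\in\mathcal O$. Put
$$n=\operatorname{val}\Delta(\gamma),\qquad N=2n+1,\qquad \rho=r(N-1).$$
Reducing $\chi$ modulo $t^N$ gives a map
$$
\chi_N:\mathfrak u\to(t\mathfrak o/t^N\mathfrak o)^r=\mathbb A^\rho .
$$
It factors through a morphism on $\mathfrak u/t^N\mathfrak g[[t]]$, and $\kappa$ gives a section of that morphism. So every fiber is nonempty and has codimension at most $\rho$. Moreover, the morphism is smooth along the section.

Let $X$ be the fiber of $\chi_N$ through $\gamma$. Its elements are regular semisimple, by Lemma 1. If $x\in X$, then $X$ contains every conjugate of $x$ that lies in $\mathfrak u$.

**Lemma 2.** *$X$ has codimension exactly $\rho$.*

*Proof.* Let $c=\operatorname{codim}X$, and let $X_0$ be the union of the components of $X$ of codimension $c$. We claim that for $g\in G(F)$,
$$
x\in X_0,\quad g^{-1}x\in\mathfrak u\quad\Longrightarrow\quad g^{-1}x\in X_0.\tag{3}
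$$
Granting this, take $x\in X_0$. The element $\kappa(\chi(x))\in\mathfrak u$ is conjugate to $x$, so it lies in $X_0$. Since $\chi_N$ is smooth at that point, $c=\rho$.

We now prove (3). The set $X_0$ is stable under the connected group $\mathbf I$. By the Bruhat decomposition, we may assume that $g=\dot w$ represents some $w\in W_{\rm aff}$. We use induction on the length of $w$; the case $w=1$ is clear.

Choose a simple reflection $s$ with $sw<w$. The affine root $w^{-1}\alpha_s$ is negative and $\dot w^{-1}x\in\mathfrak u$, so the $\alpha_s$-coordinate of $x$ vanishes. Let $\mathfrak u_s\subset\mathfrak u$ be the hyperplane where this coordinate vanishes. It is the Lie algebra of the pro-unipotent radical of $\mathbf P_s$, so it is $\mathbf P_s$-stable.

Let $Z$ be an irreducible component of $X_0\cap\mathfrak u_s$ through $x$. Then $\operatorname{codim}Z\le c+1$. The group $\mathbf P_s$ acts on $\mathfrak u_s/t^N\mathfrak u_s$ through a connected algebraic group. Hence $Z'=\overline{\mathbf P_sZ}$ is an irreducible closed cylinder, and $Z\subset Z'\subset X$.

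Either $Z'=Z$ or $\operatorname{codim}Z'\le c$. In both cases $Z'\subset X_0$. Thus $\dot s^{-1}x\in X_0$, and the induction hypothesis applies to $\dot s^{-1}x$ and $\dot s^{-1}\dot w$. ∎

**Lemma 3.** *If $Z\subset\mathfrak u$ is a nonempty cylinder and $\dim\mathrm{Fl}_x\ge b$ for all $x\in Z$, then $\operatorname{codim}Z\ge b$.*

*Proof.* For $w\in W_{\rm aff}$, let $S_w\subset\mathrm{Fl}$ be the Schubert cell, of dimension $l(w)$. For $g\mathbf I\in S_w$, the subspace $\mathfrak u\cap g\mathfrak u$ has codimension $l(w)$, and it contains a lattice $L$ depending only on $w$. The incidence variety
$$\{(g\mathbf I,x)\in S_w\times\mathfrak u/L:\ g^{-1}x\in\mathfrak u\}$$
therefore has the same dimension as $\mathfrak u/L$. It follows that the cylinder
$$Z_w=\{x\in\mathfrak u:\dim(\mathrm{Fl}_x\cap S_w)\ge b\}$$
has codimension at least $b$. By hypothesis, the countably many $Z_w$ cover $Z$.

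Let $Z'$ be a component of $\overline Z$. Choose a countable algebraically closed subfield $k_0\subset k$ over which $Z$, $Z'$ and all the $Z_w$ are defined. Since $k$ has infinite transcendence degree over $k_0$, we can choose $x\in Z'$ all of whose truncations are generic over $k_0$. Then $x\in Z$, so $x\in Z_w$ for some $w$. Genericity gives $Z'\subset\overline{Z_w}$, so $\operatorname{codim}Z'\ge b$. ∎

*Proof of Proposition A.* Put
$$
Y=\{x\in\mathfrak u:\ x\bmod t\in\mathcal O,\ \operatorname{val}\Delta(x)\le n\},\qquad D=\chi_N(Y).
$$
The set $Y$ is a locally closed, $\mathbf I$-stable cylinder defined modulo $t^N$. It contains $\gamma$, and it has pure codimension $b$ by (F4a).

If $y\in\chi_N^{-1}(D)$, then $\mathrm{Fl}_{y,\mathcal O}\neq\varnothing$ by Lemma 1. So $\mathrm{Fl}_y$ contains a translate of $\mathcal B_e$, and $\dim\mathrm{Fl}_y\ge b$. Lemma 3, and the fact that the fibers of $\chi_N$ have codimension at most $\rho$, give
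$$
b\le\operatorname{codim}\chi_N^{-1}(D)\le\rho-\dim D.
$$
Now apply the theorem on fiber dimensions to $Y\to\overline D$ at $\gamma$. With Lemma 2, it gives
$$
\operatorname{codim}(Y\cap X)\le b+\dim D\le\rho=\operatorname{codim}X.
$$
So the interior $U$ of $Y\cap X$ in $X$ is nonempty. It is also $\mathbf I$-stable.

Choose $y\in U$. For every $g\mathbf I\in\mathrm{Fl}_y$ we have $g^{-1}y\in X$. Hence
$$\{g\mathbf I\in\mathrm{Fl}_y:\ g^{-1}y\in U\}$$
is open in $\mathrm{Fl}_y$. It contains the base point and lies in $\mathrm{Fl}_{y,\mathcal O}$. By (F1), $\dim\mathrm{Fl}_{y,\mathcal O}=\dim\mathrm{Fl}_y$. By Lemma 1, neither side changes when $y$ is replaced by $\gamma$. ∎

## 5. Proof of Proposition B

This section concerns only the ordinary nilpotent cone. Let $\varepsilon\in\overline{\mathbb Q}_\ell[W]$ be the central idempotent of the representation $E_{\mathcal O}$. The $W$-stable ideals of $R$ are exactly its $\mathcal A$-submodules.

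**Lemma 4.** *If $\theta\in R^j$ and $\theta\notin J_{\mathcal O}$, then $\varepsilon R\subset\mathcal A\theta$.*

*Proof.* View $\theta$ as a morphism $\overline{\mathbb Q}_\ell\to\mathcal S[2j]$ in $D^b_G(\mathcal N)$. It gives a section of $\mathcal H^{2j}(\mathcal S)$ whose germ at $x$ is $\theta|_{\mathcal B_x}$. The support of this section is closed and contains $\mathcal O$. So $\theta|_{\mathcal B_x}\neq0$ for all $x\in\overline{\mathcal O}$.

Let $i:\overline{\mathcal O}\hookrightarrow\mathcal N$ be the inclusion, and form the triangle
$$
\overline{\mathbb Q}_\ell\xrightarrow{\ i^*\theta\ }i^*\mathcal S[2j]\longrightarrow\mathcal K\xrightarrow{+1}.
$$
The first map is injective on the cohomology of every stalk. By (F4d), the stalks of $\mathcal K$ lie in even degrees.

By (F4b), $\varepsilon\mathcal S=i_*\mathcal L$ for a complex $\mathcal L$ on $\overline{\mathcal O}$. The complex $\mathcal S$ is Verdier self-dual up to an even shift. So (F4d) also shows that its $!$-restrictions to orbits lie in even degrees. The same then holds for $\mathcal L$.

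It follows that
$$\operatorname{Ext}_G^{\rm odd}(\mathcal K,\mathcal L)=0.$$
Indeed, filtering by orbits and then by cohomology sheaves reduces this to the case of two equivariant local systems on one orbit $G/H$. There it holds because the classifying space of the connected group $H^\circ$ has no odd cohomology.

By adjunction, an element $\phi\in\varepsilon R^m$ is a morphism $\overline{\mathbb Q}_\ell\to\mathcal L[2m]$ on $\overline{\mathcal O}$. The obstruction to factoring it through $i^*\theta$ lies in $\operatorname{Ext}_G^{2m+1}(\mathcal K,\mathcal L)=0$. By adjunction again, $\phi=a\circ\theta$ for some morphism $a:\mathcal S[2j]\to\varepsilon\mathcal S[2m]\subset\mathcal S[2m]$. By (F4c), $a\in\mathcal A$. ∎

*Proof of Proposition B.* Suppose that $J\not\subset J_{\mathcal O}$. We show that $E_{\mathcal O}\subset J$.

Fix $0\ne\xi\in E_{\mathcal O}$ and put $M=\mathcal A\xi=R\cdot E_{\mathcal O}$. Lemma 4, applied to $\xi$, gives $\varepsilon R\subset M$. Since $M$ is generated in degree $b$,
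$$
\varepsilon R^m=0\quad(m<b),\qquad \varepsilon R^m\subset V\cdot M\quad(m>b).\tag{4}
$$

Take $\theta\in J\setminus J_{\mathcal O}$. Some homogeneous component $\theta_j$ lies outside $J_{\mathcal O}$. By Lemma 4, $\xi=a\theta_j$ for some homogeneous $a\in\mathcal A$. The element $\varepsilon a\theta$ lies in $J\cap\varepsilon R$, and its component of degree $b$ is $\xi$. By (4), $\xi\in J+V\cdot M$.

Since $J+V\cdot M$ is an $\mathcal A$-submodule, $M\subset J+V\cdot M$. Iterating gives $M\subset J+R^m\cdot M$ for every $m$. For large $m$ the right side equals $J$. Thus $E_{\mathcal O}\subset M\subset J$. ∎

This completes the proof of the theorem.

## 6. Two remarks

**Affine equivariance.** By (1), the surjection (2) is $W_{\rm aff}$-equivariant if $\lambda\in X_*(T)$ acts on ${}'H_{\mathcal O}$ by multiplication by $\exp\iota(\lambda)$. So ${}'H_{\mathcal O}$ is a subquotient of $E_\gamma$ as a $W_{\rm aff}$-module.

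**Comparison of filtrations.** Yun states the graded theorem using $Q^j$ in his introduction. In his §4 he uses ${}'E_\gamma\cap P_{2d-j}$, where $P_\bullet$ is a perverse filtration on the pure invariant cohomology $H$ of $\mathrm{Fl}_\gamma$. For any $P_\bullet$ satisfying his axioms [Y26, Definition 2.3], the two filtrations coincide for the following formal reason, as he observes.

Let $0\le j\le d$. The axioms show that $R^j$ maps to $P_jH^{2j}$ and that $Q^j\subset P_{2d-j}$. The Lefschetz axiom gives $P_{j-1}H^{2j}=0$, because $H$ vanishes above degree $2d$. It also makes $\eta^{d-j}:\mathrm{Gr}^P_j\to\mathrm{Gr}^P_{2d-j}$ injective. Hence $\mathrm{Gr}_Q^j\,{}'E_\gamma\to\mathrm{Gr}^P_{2d-j}E_\gamma$ is injective for each $j$, and the filtrations agree. The theorem proved here therefore covers both formulations.
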